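# Projective surfaces through a curve with prescribed conormal bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C\subset\mathbb P^r$ be a smooth curve. Arbarello, Bruno and Lelli-Chiesa asked which line bundles $L$ on $C$ are conormal bundles of $C$ in a surface $S\subset\mathbb P^r$. We give necessary and sufficient conditions in terms of multiple structures on $C$. If $\deg L\neq 0$ or $r=3$, a single structure of explicit multiplicity decides the question. For $\deg L>0$ and $r\ge 4$, the existence of this structure is the only condition, and for $r\geq5$ the surface can be chosen smooth. In degree zero no finite criterion of this kind exists: for every $r\ge4$ there are non-degenerate curves whose conormal bundles form a non-constructible subset of $\operatorname{Pic}^0(C)$.

## 1. Introduction

Let $C\subset\mathbb P^r$, $r\ge3$, be a smooth irreducible curve of degree $d$ and genus $g$, with ideal sheaf $I$ and normal bundle $N$. An integral projective surface $S$ with $C\subset S\subset\mathbb P^r$ *realizes* a line bundle $L$ on $C$ if $I_{C/S}/I_{C/S}^2\cong L$. Such a surface is smooth along $C$. We write $\mathcal R_\ell(C)\subset\operatorname{Pic}^\ell(C)$ for the set of realized line bundles of degree $\ell$.

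For $n\ge2$, an *$n$-structure of type $L$* is a closed subscheme $C_n\subset\mathbb P^r$ containing $C$, in which the ideal $\mathcal I$ of $C$ satisfies $\mathcal I^n=0$ and $\mathcal I^j/\mathcal I^{j+1}\cong L^j$ for $j<n$. These are the primitive multiple curves of Bănică and Forster [BF]. An $n$-structure determines a bundle of rank $r-2$,
$$K:=\ker(N^\vee\to L).$$
If $S$ realizes $L$, then the divisor $nC$ on $S$ is an $n$-structure of type $L$.

The problem of deciding which $L$ are realized was posed by Arbarello, Bruno and Lelli-Chiesa [ABL, Question 1.1], as a generalization of the extendability problem for curves. A $2$-structure, or ribbon, of type $L$ exists exactly when $N\otimes L$ has a nowhere vanishing section. This is due to González, see [ABL, Remark 2]. The passage from one multiplicity to the next is described in [ABL, Proposition 2.2]. An algebraic surface is obtained in [ABL, Theorem 2.3] under three hypotheses: $L^{-2}\cong\mathcal O_C(2)$, the ideal of the ribbon is generated by quadrics, and the ribbon extends to every multiplicity.

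Our criteria apply to all $C$ and $L$. For an integer $s\ge1$, consider the following condition.

$(*_s)$ *There is an $n$-structure $C_n$ of type $L$, with $n=s^{r-1}+1$, such that the natural map $H^0(I_{C_n}(s))\otimes\mathcal O_C\to K(s)$ is surjective.*

**Theorem A.** *Let $L$ be a line bundle of degree $\ell$ on $C$.*

**(i)** *Suppose that $\ell>0$ and $r\ge4$, and put*
$$n_0:=\max\Big\{2,\ \Big\lfloor\frac{2g-2-d}{\ell}\Big\rfloor+1\Big\}.$$
*Then $L$ is realized if and only if there is an $n_0$-structure of type $L$. Moreover, every $n$-structure of type $L$ with $n\ge n_0$ lies on a surface realizing $L$. If $r\ge5$, this surface can be chosen smooth.*

**(ii)** *For arbitrary $\ell$ and $r$, the bundle $L$ is realized if and only if $(*_s)$ holds for some $s$. If $\ell<0$, it is enough to test $s=\lceil d^2/|\ell|\rceil$. If $r=3$, it is enough to test $s=4+(2g-2+\ell)/d$, which must be a positive integer.*

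**(iii)** *The set $\mathcal R_\ell(C)$ is constructible if $\ell\ne0$ or $r=3$. For every $r\ge4$ there are non-degenerate curves $C\subset\mathbb P^r$ of arbitrarily large genus such that:*

- *a general $L\in\operatorname{Pic}^0(C)$ admits $n$-structures for all $n$;*
- *a very general $L\in\operatorname{Pic}^0(C)$ is not realized;*
- *the realized torsion line bundles are Zariski dense in $\operatorname{Pic}^0(C)$.*

*For these curves $\mathcal R_0(C)$ is not constructible.*

Thus the answer involves an unbounded parameter only when $\ell=0$ and $r\ge4$, and part (iii) shows that the parameter cannot be removed there.

The three signs of $\ell$ correspond to the classical cases for neighbourhoods of a curve in an abstract surface. For $\ell>0$ the curve is contractible, and our argument follows Artin's approach to algebraization [Ar1, Ar2]. For $\ell<0$, the algebraicity of formal surfaces goes back to Hartshorne [Ha] and Bost [Bo]. For $\ell=0$, the distinction between torsion and non-torsion bundles is familiar from Ueda's work [Ue]. In the embedded problem one must also keep all other branches of the surface away from $C$.

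Section 2 shows how to extend multiple structures and how to move unwanted branches off $C$. Section 3 constructs the abstract surfaces that we need. Theorem A is proved in section 4.

The ground field is $\mathbb C$. *Very general* means outside a countable union of proper closed subsets.

## 2. Motivation and preliminary statements

To realize $L$, we will enlarge a given structure to a formal surface, approximate it by an abstract projective surface, and then perturb the map of that surface to $\mathbb P^r$. This section provides the first and last steps.

Let $C_n$ be an $n$-structure with ideal $J$. Near a point of $C$, choose $y_1,\dots,y_{r-2}\in J$ inducing a basis of $K$, and $z\in I$ inducing a generator of $L$. Then
$$I=(y_1,\dots,y_{r-2},z),\qquad J=(y_1,\dots,y_{r-2},z^n).\tag{1}$$
Indeed, $J$ contains the second ideal, and the quotients by these two ideals have the same graded pieces for the $I$-adic filtration.

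The following lemma is a consequence of [ABL, Proposition 2.2]; compare also [BF]. We include the proof.

**Lemma 1.** *If $H^1(K^\vee\otimes L^n)=0$, then $C_n$ is contained in an $(n+1)$-structure of type $L$. This vanishing holds if $d+n\ell>2g-2$.*

*Proof.* By (1), the sheaf $J/IJ$ is locally free on $C$, with basis $y_1,\dots,y_{r-2},z^n$. The natural map $I^n/I^{n+1}\to J/IJ$ kills every monomial involving some $y_i$, so it factors through $L^n$. We obtain an exact sequence
$$0\to L^n\to J/IJ\to K\to0,$$
which splits by hypothesis. Let $J'\subset J$ be the preimage of the image of a splitting. Locally
$$J'=(y_1-c_1z^n,\dots,y_{r-2}-c_{r-2}z^n,\ z^{n+1})$$
for some functions $c_i$, so $J'$ defines the required structure.

The last assertion holds because $K^\vee$ is a quotient of $N$, hence of $\mathcal O_C(1)^{\oplus(r+1)}$. ∎

**Lemma 2.** *Let $r\ge4$. Let $\Sigma$ be a smooth projective surface containing $C$, with conormal bundle $L$, and let $H$ be a line bundle on $\Sigma$. Suppose that for some $n\ge2$:*

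(a) *there are sections $x_0,\dots,x_r$ of $H$, without common zero on $C$, which embed the divisor $nC$ as an $n$-structure $C_n\subset\mathbb P^r$ and induce the given embedding of $C$;*

(b) *the space $W:=H^0(H(-nC))$ generates $H$ on $\Sigma\setminus C$.*

*Then $C_n$ lies on a surface $S$ realizing $L$. If $r\ge5$ and $W$ embeds $\Sigma\setminus C$, then $S$ can be chosen smooth.*

*Proof.* For general $(w_0,\dots,w_r)\in W^{r+1}$, put
$$\psi=[x_0+w_0:\dots:x_r+w_r].$$
On $nC$ this is the given embedding. Since $n\ge2$, the map $\psi$ is unramified along $C$.

Fix $p\in\Sigma\setminus C$. By (b), the vector $((x_i+w_i)(p))_i$ depends on $(w_i)$ through a surjective affine map to $\mathbb C^{r+1}$. The affine cone over $C$, including its vertex, has codimension $r-1>2$. As $p$ varies in a surface, a general choice of $(w_i)$ avoids this cone for every $p$. Therefore $\psi$ is a morphism, and $\psi(\Sigma\setminus C)\cap C=\emptyset$.

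The scheme-theoretic fibre of $\psi$ over each point of $C$ is now one reduced point. Since $\psi$ is proper, it is a closed immersion over a neighbourhood of $C$. Hence $S=\psi(\Sigma)$ contains $C_n$ and realizes $L$.

Suppose that $W$ embeds $\Sigma\setminus C$. For distinct points $p,q$ outside $C$, the condition $\psi(p)=\psi(q)$ has codimension $r$ in $W^{r+1}$. Ramification at $p$ has codimension $r-1$. For $r\ge5$ these numbers exceed $4$ and $2$ respectively, so a general $\psi$ is an embedding. ∎

## 3. A short note on algebraization

We use Artin's approximation theorem in the following form [Ar1, Theorem 1.12]. Let $F$ be a functor from $\mathbb C[u,v]$-algebras to sets which commutes with filtered direct limits. Given $\xi\in F(\mathbb C[[u,v]])$ and $j\ge1$, there are an affine étale neighbourhood $(U,0)$ of the origin in $\mathbb A^2$ and an element of $F(\mathcal O(U))$ congruent to $\xi$ modulo $(u,v)^j$.

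**Proposition 3.** *Let $C_2\subset C_3\subset\cdots\subset\mathbb P^r$ be an infinite chain of structures of type $L$, with $\ell>0$, and fix $n\geq 2$. Then there are a smooth projective surface $\Sigma\supset C$ and morphisms*
$$\varphi:\Sigma\to\mathbb P^r,\qquad \rho:\Sigma\to\overline\Sigma$$
*with the following properties. The map $\varphi$ extends the inclusion of $C$ and sends $nC$ isomorphically onto $C_n$. The surface $\overline\Sigma$ is projective, and $\rho$ contracts $C$ to a point $o$ and induces an isomorphism $\Sigma\setminus C\cong\overline\Sigma\setminus\{o\}$.*

*Proof.* Let $\mathfrak S$ be the formal scheme defined by the chain, and let $\mathcal I$ be the ideal of $C$ in it. By (1), the ideal $\mathcal I$ is invertible, and the completed local rings of $\mathfrak S$ at closed points are regular of dimension two.

*Step 1: a finite flat map.* Choose $m\ge1$ with $m\ell\ge2g$, and two sections of $L^m$ without common zero. Since $H^1(L^k)=0$ for $k\ge m$, they lift to sections $f_1,f_2\in H^0(\mathfrak S,\mathcal I^m)$. These generate $\mathcal I^m$.

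Let $B\subset\mathbb A^2\times\mathbb P^1$ be the blow-up of the origin. Let $B_j\subset B$ be defined by $(u,v)^j$. The triple $(f_1,f_2,[f_1:f_2])$ gives compatible morphisms
$$q_j:C_{mj}\to B_j,\qquad q_{j+1}^{-1}(B_j)=C_{mj},$$
where $C_1:=C$. They are finite, because $C\to\mathbb P^1$ is finite. They are also flat: on completed local rings they are base changes of finite homomorphisms between regular local rings of dimension two.

*Step 2: approximation.* For a $\mathbb C[u,v]$-algebra $A$, put $B_A=B\times_{\mathbb A^2}\operatorname{Spec}A$. Let $F(A)$ be the set of closed subschemes of $\mathbb P^r\times B_A$ which are finite and locally free over $B_A$. This functor commutes with filtered direct limits.

Let $R=\mathbb C[[u,v]]$. The inclusions in $\mathbb P^r$ and the maps $q_j$ make the $C_{mj}$ a compatible system of closed subschemes of $\mathbb P^r\times B_j$. By Grothendieck's existence theorem, they come from a closed subscheme $Z\subset\mathbb P^r\times B_R$.

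At all points over the closed point of $\operatorname{Spec}R$, the map $Z\to B_R$ is quasi-finite, and it is flat by the local flatness criterion. Both conditions are open, and $Z$ is proper over $R$. Hence they hold everywhere, and $Z\in F(R)$.

Apply Artin's theorem with $j>n$. We obtain an étale neighbourhood $(U,0)$ and a subscheme $Z'\subset\mathbb P^r\times B_U$ which is finite and flat over $B_U$, and whose reduction modulo $(u,v)^j$ is $C_{mj}$. After shrinking $U$, we may assume that $0$ is its only point over the origin.

The scheme $Z'$ has pure dimension two. At points of $C$ it has the same tangent spaces as $C_{mj}$, since $j\ge2$. It is therefore smooth along $C$. The subscheme $C_{mj}$ is the pull-back of a Cartier divisor on $B_U$, so it equals the divisor $mjC$ on $Z'$. Consequently $nC=C_n$.

*Step 3: compactification.* The fibre of the proper map $Z'\to U$ over $0$ is supported on $C$. After shrinking $U$ again, $Z'$ is thus a smooth irreducible surface, finite over $U\setminus\{0\}$.

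Normalize a projective closure of $U$ in the function field of $Z'$. By Stein factorization, $Z'$ maps onto an open subset of this normalization. The map contracts $C$ to a point $o$ and is an isomorphism elsewhere.

Outside this open subset, resolve the singularities and the indeterminacy of the rational map to $\mathbb P^r$. This gives a projective surface $\overline\Sigma$. Replacing the open subset by $Z'$ gives a smooth complete, hence projective, surface $\Sigma$ with the two required morphisms. ∎

In degree zero the curve cannot be contracted. For torsion bundles we instead deform an étale cover of $C$, so that $C$ becomes the support of a multiple fibre.

**Proposition 4.** *Let $C\subset\mathbb P^3$ have normal bundle $N$, and let $L$ have finite order $m$. Suppose that $H^1(N\otimes L^j)=0$ for all $j$, and that $N\otimes L$ has a nowhere vanishing section $\nu$. Then there is a smooth projective surface $\Sigma\supset C$, with conormal bundle $L$, together with:*

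- *a morphism $\varphi:\Sigma\to\mathbb P^3$ extending the inclusion of $C$ and embedding $2C$;*
- *a morphism $q:\Sigma\to\Gamma$ onto a smooth curve, with $q^{-1}(0)=C$ set-theoretically for some $0\in\Gamma$.*

*Proof.* Let $\pi:C'\to C$ be the connected étale $\mu_m$-cover defined by $L$. Then
$$H^1(\pi^*N)=\bigoplus_{j=0}^{m-1}H^1(N\otimes L^j)=0.$$
The tautological trivialization of $\pi^*L$ turns $\nu$ into a nowhere vanishing section $\nu'$ of $\pi^*N$. The group $\mu_m$ acts on $\nu'$ through a faithful character.

Embed $C'$ equivariantly in some $\mathbb P^M$ by a nonspecial line bundle pulled back from $C$. Regard $C'$ as a curve in $\mathbb P^3\times\mathbb P^M$, where $\mu_m$ acts trivially on $\mathbb P^3$. Since $C'\to\mathbb P^3$ is unramified, its normal bundle $N'$ in the product fits into an exact sequence
$$0\to T_{\mathbb P^M}|_{C'}\to N'\to\pi^*N\to0.$$
The first term has vanishing $H^1$ by the Euler sequence. Therefore the Hilbert scheme is smooth at $[C']$, and $\nu'$ lifts to an eigenvector $\nu''\in H^0(N')$.

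Choose local parameters at $[C']$ which are eigenfunctions, such that the differentials of all but one vanish on $\nu''$. These parameters, with the exceptional one omitted, cut out a smooth invariant curve $\Delta$ tangent to $\nu''$. Shrink $\Delta$ so that the induced family $\mathcal C'\to\Delta$ is smooth and $\mu_m$ acts freely on $\Delta\setminus\{[C']\}$. Then $\mu_m$ acts freely on $\mathcal C'$.

The quotient $\Sigma^\circ=\mathcal C'/\mu_m$ is a smooth surface, proper over $\Delta/\mu_m$, whose central fibre is supported on $C$. It maps to $\mathbb P^3$. The induced map $N_{C/\Sigma^\circ}\to N$ pulls back to $\nu'$, so it is an isomorphism onto the subbundle $\nu(L^{-1})$. Thus the conormal bundle is $L$, and $2C$ is embedded.

Finally, take a smooth projective compactification of $\Sigma^\circ$ on which both maps extend. ∎

## 4. Proof of Theorem A

We use the following standard fact about cones over general projections [Mu, Theorem 1 and its proof]. An integral projective variety of degree at most $s$ is cut out by forms of degree $s$ set-theoretically, and scheme-theoretically at its smooth points.

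We first construct the curves in part (iii).

**Proposition 5.** *For every $r\ge4$ there are non-degenerate curves $C\subset\mathbb P^r$ of arbitrarily large genus with the three properties listed in Theorem A (iii).*

*Proof.* Fix $k\ge2$ with $\binom{k+3}{3}\ge r+1$. Let $C\subset\mathbb P^3$ be defined by the maximal minors of a general $t\times(t+1)$ matrix of linear forms. This curve is smooth and irreducible, with degree and genus
$$d_0=\frac{t(t+1)}2,\qquad g=\frac{(t-1)(t-2)(2t+3)}6 .$$
Take any $t>k$ large enough that
$$g>k^4d_0.\tag{2}$$
Let $I_0$ and $N_0$ be the ideal sheaf and normal bundle of $C$ in $\mathbb P^3$.

*The normal bundle.* We recall why $H^1(N_0)=0$. There are resolutions
$$0\to\mathcal O(-t-1)^{t}\to\mathcal O(-t)^{t+1}\to I_0\to0,$$
$$0\to\mathcal O\to\mathcal O(t)^{t+1}\to\mathcal O(t+1)^t\to\omega_C(4)\to0 .$$
Their tensor product is a complex $F_\bullet$ in which $F_i$ is a sum of copies of $\mathcal O(1-i)$. Its homology is supported on $C$, and its zeroth homology is $I_0\otimes\omega_C(4)\cong N_0$. Hence $H^1(N_0)$ is a quotient of the hypercohomology group $\mathbb H^1(F_\bullet)$. This group vanishes because $H^{i+1}(F_i)=0$ for all $i$.

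It follows that
$$\Omega:=\{M\in\operatorname{Pic}^0(C):\ H^1(N_0\otimes M)=0\text{ and }N_0\otimes M\text{ is globally generated}\}$$
is an open set containing $\mathcal O_C$. For $M\in\Omega$, a general section of the rank two bundle $N_0\otimes M$ vanishes nowhere.

*The embedding in $\mathbb P^r$.* Let $f:\mathbb P^3\to\mathbb P^r$ be given by $r+1$ general forms of degree $k$, and put $T=f(\mathbb P^3)$. The map $f$ is finite, and is a general projection of the Veronese threefold $V$.

Fix $c\in C$. Each of the following varieties has dimension at most $4$:

- the secant variety of $C\subset V$;
- the union of the tangent spaces of $V$ along $C$;
- the join of $c$ and $V$.

Since $r\ge4$, the centre of projection misses all three. So $f$ is injective on $C$, unramified along $C$, and a closed immersion over a neighbourhood of $f(c)$.

We identify $C$ with $f(C)\subset\mathbb P^r$. It has degree $kd_0$, and it is non-degenerate because $k<t$. The map $f$ carries $n$-structures in $\mathbb P^3$ isomorphically to $n$-structures in $\mathbb P^r$.

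*Structures of all multiplicities.* Each $L\in\Omega$ admits a ribbon in $\mathbb P^3$. For this ribbon, $K^\vee=\det N_0\otimes L$ is a line bundle of degree $2g-2+4d_0$. Lemma 1 therefore extends it to every multiplicity. Applying $f$ gives the first property.

*A very general bundle is not realized.* Suppose that $S\subset\mathbb P^r$ realizes $L\in\operatorname{Pic}^0(C)$.

Assume first that $S\not\subset T$. Since $\deg T\le k^3$, some form of degree $k^3$ vanishes on $T$ but not on $S$. Its restriction to $S$ vanishes along $C$ to a finite order $j\ge1$. Its leading term gives
$$H^0\big(\mathcal O_{\mathbb P^3}(k^4)|_C\otimes L^j\big)\ne0 .\tag{3}$$
By (2), the line bundle in (3) has degree less than $g$. Since multiplication by $j$ is surjective on $\operatorname{Pic}^0(C)$, condition (3) defines a proper closed subset for each $j$.

Assume next that $S\subset T$. Since $f$ is an isomorphism onto $T$ near $f(c)$, there is an integral surface $S'\subset\mathbb P^3$ containing $C$ and mapping finitely and birationally onto $S$. As $S$ is smooth along $C$, this map is an isomorphism over a neighbourhood of $C$. Adjunction on $S'$ gives
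$$L\cong\mathcal O_{\mathbb P^3}(\deg S'-4)|_C\otimes\omega_C^{-1},$$
which leaves at most one bundle of degree zero. The two cases together prove the second property.

*Torsion bundles.* Let $\Omega'\subset\Omega$ be any nonempty open set, and let $Z$ be its complement in $J:=\operatorname{Pic}^0(C)$. We claim that
$$\#(Z\cap J[p])=O(p^{2g-2})\tag{4}$$
as $p$ runs through the primes. Let $A$ be a symmetric very ample line bundle on $J$. The set $J[p]$ is the base locus of a linear subsystem of $|A^{p^2}|$, obtained by pulling back the divisors through the origin. Intersecting a component $Z_i$ of dimension $e\le g-1$ with $e$ general members gives $\#(Z_i\cap J[p])\le p^{2e}(A^e\cdot Z_i)$. This proves (4).

There are at least $p^{2g-1}$ subgroups of order $p$ in $J$, and distinct ones meet only in the origin. By (4), for large $p$ one of them has all its nonzero elements in $\Omega'$. A generator $L$ of this subgroup satisfies the hypotheses of Proposition 4.

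Take $\Sigma,\varphi,q$ from that proposition. Let $D$ be an effective divisor on $\Gamma$ which avoids $0$ and has degree at least $2g(\Gamma)+2$. Put
$$H=(f\circ\varphi)^*\mathcal O(1)\otimes q^*\mathcal O(D).$$
The coordinates of $f\circ\varphi$, multiplied by the equation of $q^*D$, satisfy condition (a) of Lemma 2 with $n=2$. Condition (b) holds because $|D-2\cdot0|$ has no base points. Thus $L$ is realized in $\mathbb P^r$. As $\Omega'$ was arbitrary, the third property follows. ∎

**Proof of Theorem A.**

*(i)* If $S$ realizes $L$, then $n_0C$ is the required structure.

Conversely, let $C_n$ be given, with $n\ge n_0$. We have $d+j\ell>2g-2$ for every $j\ge n$, so Lemma 1 extends $C_n$ to an infinite chain. Take $\Sigma,\varphi,\rho$ from Proposition 3.

Choose a line bundle $A$ on $\overline\Sigma$ so ample that $H^0(\mathfrak m_o^n\otimes A)$ embeds $\overline\Sigma\setminus\{o\}$ and some section $\alpha$ of $A$ does not vanish at $o$. Put $H=\varphi^*\mathcal O(1)\otimes\rho^*A$.

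The coordinates of $\varphi$, multiplied by $\rho^*\alpha$, satisfy condition (a) of Lemma 2. The products of these coordinates with the pull-backs of sections of $\mathfrak m_o^n\otimes A$ lie in $H^0(H(-nC))$, and they embed $\Sigma\setminus C$. Lemma 2 now gives all the assertions.

*(ii)* Suppose that $S$ realizes $L$, and let $s\ge\deg S$. The forms of degree $s$ vanishing on $S$ generate its ideal along $C$. Their differentials therefore generate $N^\vee_{S/\mathbb P^r}(s)|_C=K(s)$. So $(*_s)$ holds with $C_n=nC$.

Conversely, assume $(*_s)$, and let $X$ be the scheme defined by $H^0(I_{C_n}(s))$. At every point of $C$, some $r-2$ of these forms have independent differentials. Thus, near each point of $C$, the scheme $X$ is contained in a smooth surface.

Suppose that $C$ were an irreducible component of $X$. It would then be a component of the intersection of $r-1$ general forms in $H^0(I_{C_n}(s))$. Its multiplicity would be at least $n$, since this intersection contains $C_n$. By Bézout's inequality [Fu, §12.3], the components of the expected dimension, counted with multiplicity, have total degree at most the product of the degrees of the forms. This gives $nd\le s^{r-1}$, a contradiction.

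Hence some irreducible component $S$ of $X$ contains $C$ properly. Near each point of $C$ it must coincide with the smooth surface containing $X$. So $S$ is a surface, it is smooth along $C$, and it contains $C_n$. Therefore it realizes $L$.

It remains to bound the degree of a realizing surface $S$. If $\ell<0$, apply the Hodge index theorem on a resolution of $S$ which is an isomorphism near $C$. Since $C^2=|\ell|$, we get $|\ell|\deg S\le d^2$. If $r=3$, adjunction gives $2g-2=(\deg S-4)d-\ell$. These are the stated values of $s$.

*(iii)* Fix $n$ and $\ell$. All $n$-structures whose type has degree $\ell$ have the same Hilbert polynomial. In the corresponding Hilbert scheme, consider the closed locus of subschemes containing $C$.

By generic flatness, this locus has a finite stratification over which the sheaves $\mathcal I^j/\mathcal I^{j+1}$, for $j<n$, and $\mathcal I^n$ are flat and commute with base change. After refining it, the $n$-structures form a union of strata. On each of these strata, $\mathcal I/\mathcal I^2$ defines a morphism to $\operatorname{Pic}^\ell(C)$. After a further refinement, $H^0(I_{C_n}(s))$ also commutes with base change, so the surjectivity in $(*_s)$ is a constructible condition.

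By Chevalley's theorem, the bundles admitting an $n$-structure form a constructible set, and so do the bundles satisfying $(*_s)$ for a fixed $s$. Parts (i) and (ii) now show that $\mathcal R_\ell(C)$ is constructible when $\ell\ne0$ or $r=3$.

For the curves of Proposition 5, the set $\mathcal R_0(C)$ is Zariski dense but lies in a countable union of proper closed subsets. It contains no nonempty open set, so it is not constructible. ∎

**Corollary 6.** *Let $r\ge4$, $\ell>0$ and $d+2\ell>2g-2$. Then $L$ is realized if and only if $N\otimes L$ has a nowhere vanishing section. For canonical and Prym-canonical curves in $\mathbb P^r$, $r\ge4$, this criterion applies to every $L$ of positive degree.*

*Proof.* In this range $n_0=2$. A ribbon of type $L$ is given by a surjection $N^\vee\to L$. ∎

**Remark 7.** The hypothesis $r\ge4$ in part (i) is necessary. Let $C\subset\mathbb P^3$, and let $\ell>0$ be so large that $d+\ell\ge2g$. Every $L$ of degree $\ell$ admits a ribbon, because $N\otimes L$ is globally generated. By Lemma 1 it admits structures of all multiplicities. By adjunction, at most one such $L$ is realized in $\mathbb P^3$. After the inclusion $\mathbb P^3\subset\mathbb P^4$, all of them are realized.

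**Remark 8.** For a curve as in Proposition 5, the least degree of a surface realizing $L$ is unbounded as $L$ ranges over $\mathcal R_0(C)$. Otherwise $\mathcal R_0(C)$ would be described by a single condition $(*_s)$, and would be constructible.
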